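\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Instance-Optimal Tree Layout in External Memory\\
       with Redundancy and Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\capa}{cap}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the labels of a fixed-topology tree with $N$ nodes and height~$D$
are stored in $N+R$ words of external memory with block size~$B$, and that a
query must read the labels on a root-to-node path. The memory may contain
copies of labels, or any other encoding of them. We determine the optimal
number of memory transfers, up to a constant factor, for every tree, every~$B$
and every~$R$. The optimum is attained by a layout that only copies labels and
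is computed in linear time. For binary trees with $D\ge 2\lg N$, the worst case
is
\[
  \Theta\left(1+\frac DB+\frac{L}{\lg\left(2+\frac{BL}{D}\right)}\right),
  \qquad\text{where } L=\lg\left(2+\frac{N}{R+B}\right).
\]
This solves the problem of trading space for search cost posed by Demaine,
Iacono and Langerman, and does so without assuming that labels are indivisible.
The lower bound comes from a lemma that limits the power of coding for every
family of retrieval queries.
\end{abstract}

\section{Introduction}

In a trie, a suffix tree or a version history, the parent of each node is
dictated by the data, so long paths cannot be removed by rebalancing. When such
a tree is kept on disk, the only freedom lies in how it is stored. Extra space
enlarges this freedom, and this paper determines by how much.

We work in the \emph{external-memory model}~\cite{AV88}. Memory is an array of
$w$-bit words, cut into aligned blocks of $B$ words. A query begins with an
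empty cache and is charged one \emph{memory transfer} for each distinct block
that it reads. We allow any $w\ge1$ and $B\ge1$.

Let $T$ be a rooted tree with $N$ nodes of arbitrary degree, each carrying a
$w$-bit label. The \emph{height} of a node is the largest number of nodes on a
downward path starting there, and $D$ is the height of the root. The query for
a node $v$ must output the labels on the path from the root to~$v$.
A \emph{layout with $R$ copies} is an array of at most $N+R$ labels in which
every node appears; a query reads blocks that together contain its path.
A \emph{data structure with redundancy $R$} is much more general. It consists
of any one-to-one map from labelings to arrays of $N+R$ words, and any
deterministic, adaptive query algorithm. This is the cell-probe
model~\cite{Yao81} with blocks as cells. In both cases the query knows $v$ and
the shape of~$T$, and only labels are charged for space. We write
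$\opt(T,B,R)$ for the least worst-case query cost of a data structure with
redundancy~$R$.

Layouts without copies are well understood. Clark and Munro~\cite{CM96}
minimize the worst-case cost, Gil and Itai~\cite{GI99} minimize the expected
cost, and Alstrup et al.~\cite{ABD02} approximate both objectives without
knowing~$B$. Demaine, Iacono and Langerman~\cite{DIL15} give the worst-case
cost over binary trees as a function of $N$, $B$ and~$D$. They observe that a
search that may choose among copies according to its target can do better, and
they ask for the trade-off between space and search cost. Several upper bounds
are known. Linear extra space gives cost $O(1+D/B)$~\cite{HMZ03,BF06}, as does
extra space $\varepsilon N$ for constant~$\varepsilon$~\cite{DHM12}.
Locality-preserving front coding~\cite{BFK06} gives
$O(1+D/(\varepsilon B))$ for general~$\varepsilon$. We know of no matching
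lower bound with copies. Moreover, the lower bounds for layouts treat labels as
indivisible. That assumption cannot be taken for granted: dropping it leads to
faster external-memory dictionaries~\cite{IP12} and integer
sorting~\cite{LLL26}.

\paragraph{Our results.}
Peel $T$ in rounds, deleting in each round every node whose current subtree has
at most $B$ nodes. Let $\tau=\tau(T,B,R)\ge1$ be the first round after which at
most $R/B$ leaves remain. We prove that, for every tree,
\[
  \opt(T,B,R)=\Theta\left(\frac DB+\tau\right).
\]
The upper bound is a layout computed in $O(N)$ time
(Theorem~\ref{thm:upper}), and the lower bound holds for all data structures
(Theorem~\ref{thm:lower}). They differ by a factor of at most~$33$.
Maximizing over binary trees gives a closed formula for all $N$, $B$, $D$
and~$R$ (Theorem~\ref{thm:worst}). For $R=0$ and $N\ge B^2$, it extends the
bounds of~\cite{DIL15} to arbitrary encodings.

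The result is robust. A layout can match any data structure on every path at
once, up to a constant factor (Theorem~\ref{thm:paths}), and worst-case
optimality does not require knowing~$B$ (Theorem~\ref{thm:oblivious}). With
$\varepsilon N$ copies, the factor $1/\varepsilon$ of front coding can be
replaced by an additive $\lg(1/\varepsilon)$, which is optimal.

Finally we consider arbitrary sets of items as queries. Any data structure with
cost $t$ and redundancy $R$ yields a layout without copies for all but
$O(t^2R)$ items. Its cost is $O(t^2\lg N)$, or $O(t)$ if labels are long
(Theorem~\ref{thm:general}). On trees, copies can absorb such exceptions. In
general they cannot: for some query families, coding achieves cost~$2$, while
layouts need $\Omega(\lg B)$ even with polynomially more blocks
(Theorem~\ref{thm:separation}).

\section{Upper Bound}

The layout is built in two phases. The first stores the lower part of the tree
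without copies. The second spends the redundancy on what remains.

\subsection{Phase 1: Peeling}

Let $T_0=T$, and let $T_j$ consist of the nodes of $T_{j-1}$ whose subtree in
$T_{j-1}$ has more than $B$ nodes. This is the bottom-up greedy partition of
Clark and Munro~\cite{CM96}. Each $T_j$ is closed under taking ancestors. We
will often use the following immediate fact.
\begin{quote}
$(*)$\quad For $j\ge1$, a leaf of $T_j$ has at least $B$ proper descendants in
$T_{j-1}$, and none of them is in~$T_j$.
\end{quote}
Let $\lambda_j$ be the number of leaves of $T_j$, which is $0$ if $T_j$ is
empty. By~$(*)$, the sequence $\lambda_j$ is nonincreasing and
$\lambda_1\le N/B$. In this notation,
\[
  \tau(T,B,R)=\min\{\,j\ge1 : B\lambda_j\le R\,\}.
\]

The nodes deleted in one round form connected \emph{pieces} of at most $B$
nodes, and a root-to-node path meets at most one piece from each round.
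Phase~1 writes the pieces of the first $\tau$ rounds one after another. A piece
occupies at most two blocks, so a query spends at most $2\tau$ transfers
outside~$T_\tau$.

\subsection{Phase 1: Analysis}

A node can survive many rounds only if it is high or has many leaves below it.

\begin{lemma}\label{lem:peel}
Let $j\ge0$ and $k\ge1$. If a node of $T_{j+k}$ has height at most $h$ in~$T$,
then its subtree contains at least $(Bk/h)^k$ leaves of~$T_j$. In particular,
\[
  \lambda_{j+k}\le 2^{-k}\lambda_j \qquad\text{whenever } k\ge 2D/B .
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$. We show by induction on $k\ge0$ that the subtree contains at
least $(e\kappa)^k e^{-\kappa h/B}$ leaves of~$T_j$. For $k=0$ this number is
at most~$1$. For $k\ge1$ we may assume, by moving down, that the node is a leaf
of $T_{j+k}$. Let $d_1,\dots,d_n$ be its distances to the leaves of
$T_{j+k-1}$ below it. Then $\sum_i d_i\ge B$ by~$(*)$, and the $i$th of these
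leaves has height at most $h-d_i$. By induction and the inequality
$e^x\ge ex$, their subtrees together contain at least
\[
  (e\kappa)^{k-1}e^{-\kappa h/B}\sum_i e^{\kappa d_i/B}
  \;\ge\;(e\kappa)^{k}e^{-\kappa h/B}
\]
leaves of~$T_j$. Taking $\kappa=Bk/h$ proves the first statement. For the
second, apply the first with $h=D$ to each leaf of $T_{j+k}$.
\end{proof}

\subsection{Phase 2: Copying}

Split $T_\tau$ into $\lambda_\tau$ disjoint downward paths by letting each
nonleaf continue to one of its children. For each such path, write the $B$
nearest proper ancestors of its top node (or all of them, if there are fewer),
followed by the path itself. Call this array the \emph{ladder} of the nodes on
the path. Similar duplication appears in~\cite{HMZ03,BF04,BF06}. The ladders
use at most $B\lambda_\tau\le R$ copies.

To read the path from a node of $T_\tau$ to the root, read upward to the top of
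that node's ladder. Then continue from the next ancestor, in its own ladder,
and repeat. Every stretch except the last contains more than $B$ nodes, so
there are at most $D/B+1$ stretches. A stretch of $s$ nodes meets at most
$s/B+2$ blocks. The total is at most $3D/B+2$ transfers.

\subsection{Putting It Together}

One bottom-up pass finds the round in which each node $v$ is deleted. Let $j$
be the latest round in which a child of $v$ is deleted, or $j=1$ if $v$ is a
leaf. If $v$ and its proper descendants deleted in round $j$ number at most
$B$, then $v$ is deleted in round~$j$; otherwise it is deleted in round $j+1$.
This determines every $\lambda_j$, and hence~$\tau$. The output has length at
most $2N$ because $B\lambda_\tau\le N$. Adding the costs of the two phases
gives the upper bound.

\begin{theorem}\label{thm:upper}
For every tree $T$ and all $B$ and $R$, a layout with at most $R$ copies and
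worst-case cost at most $3D/B+2\tau(T,B,R)+2$ can be computed in $O(N)$ time.
\end{theorem}

\section{Lower Bound}

\subsection{Necessary Blocks}

In a layout without copies, each label has a block that all queries for it must
read. We show that every data structure with little redundancy has this
property in an averaged sense. The argument does not involve trees.

Consider $N$ \emph{items} with $w$-bit labels, and a family of queries, each of
which asks for the labels of a set of items. Fix a data structure with
redundancy $R$ that answers every query with at most $t\ge1$ transfers. Let $u$
be an item that belongs to some query. Under a labeling~$y$, call a block
\emph{necessary} for $u$ if every query containing $u$ reads it. Let
$M_u=M_u(y)$ be the set of these blocks, so $|M_u|\le t$. For a set $U$ of such
items and a block~$c$, let $U_c=\{u\in U: c\in M_u\}$, and define the
\emph{capacity} of $U$ as
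\[
  \capa_y(U)=\sum_c\min\{B,|U_c|\}.
\]
A layout without copies has $\capa_y(U)\ge|U|$.

\begin{lemma}\label{lem:capacity}
Let $y$ be a random labeling with entropy at least $Nw-\Delta$. For every fixed
set~$U$,
\[
  \E\,\capa_y(U)\;\ge\;\frac{|U|}{2}-4t^2\left(R+\frac\Delta w\right).
\]
\end{lemma}

The proof erases random blocks and measures what is lost. Random subsets of
cells are a standard tool for locally decodable codes~\cite{KT00} and in cell
sampling~\cite{PTW10,Lar12}, and Golynski~\cite{Gol09} deletes cells to bound
succinct data structures. Here the erasure rate is so low that the loss is
dominated by single erasures, which detect exactly the necessary blocks.

\begin{proof}
Let $X=(X_1,X_2,\dots)$ be the contents of the blocks, and let $y_U$ be the
labels of~$U$. Erase each block with probability $\varepsilon=1/(4t^2)$,
independently of the other blocks and of~$y$. Let $K$ be the set of blocks
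kept, and let $Z=(K,X_K)$. We bound $H(y_U\mid Z)$ from both sides.

\medskip\noindent\emph{Much is lost.}
This part is Shearer's argument. For each fixed~$K$, the chain rule gives
\[
  H(X_K\mid y_U)\ge\sum_{c\in K}H(X_c\mid y_U,X_1,\dots,X_{c-1}).
\]
The encoding is one-to-one, so the average of the right side over $K$ is
$(1-\varepsilon)H(X\mid y_U)=(1-\varepsilon)(H(y)-H(y_U))$. The average of
$H(X_K)$ is at most $(1-\varepsilon)(N+R)w$. Subtracting,
\[
  I(y_U;Z)\le(1-\varepsilon)\bigl(Rw+\Delta+H(y_U)\bigr).
\]
Since $H(y_U)\ge|U|w-\Delta$, we obtain
\begin{equation}\label{eq:lost}
  H(y_U\mid Z)\ge\varepsilon|U|w-Rw-\Delta .
\end{equation}

\medskip\noindent\emph{A description of what is lost.}
For each $u\in U$, fix a query $q_u$ containing~$u$, independently of~$y$.
A decoder who knows $Z$ can run every query until it either finishes or gets
\emph{stuck} at an erased block. For each erased block~$c$, let $G_c$ be the
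set of items $u\in U$ such that no query containing $u$ finishes and $q_u$ is
stuck at~$c$. These sets are disjoint and known to the decoder, who also knows
the labels of all other items of~$U$.

Go through the erased blocks in order. If $|G_c|\le B$, write the labels
of~$G_c$. Otherwise write $X_c$, and then write the label of each $u\in G_c$
for which $q_u$, resumed with $X_c$, gets stuck at another erased block. At
every point the decoder knows what comes next and how long it is. Thus, given
$Z$, this is a prefix-free description of~$y_U$, and its expected length is at
least $H(y_U\mid Z)$.

To bound the length, fix~$y$. For each block $c$ read by $q_u$, let $q_{u,c}$
be a query that contains $u$ and does not read~$c$; if there is none, let
$q_{u,c}=q_u$. Call $u$ \emph{unlucky} if, for some erased block $c$ read by
$q_u$, the query $q_{u,c}$ reads an erased block other than~$c$. There are at
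most $t^2$ relevant pairs of blocks, so $u$ is unlucky with probability at most
$t^2\varepsilon^2$.

Suppose that $u\in G_c$ is not unlucky. If $c$ were not necessary for~$u$, then
$q_{u,c}$ would read no erased block and would finish, contrary to $u\in G_c$.
Hence $u\in U_c$ and $q_{u,c}=q_u$, so $q_u$ reads no erased block but~$c$.
With $n$ unlucky items, the number of words in the description is therefore at
most
\[
  \sum_{c\notin K}\min\{B,|G_c|\}+n
  \;\le\;\sum_{c\notin K}\min\{B,|U_c|\}+2n .
\]
The sets $U_c$ do not depend on~$K$. Taking expectations,
\begin{equation}\label{eq:described}
  H(y_U\mid Z)\le
  w\bigl(\varepsilon\,\E\,\capa_y(U)+2t^2\varepsilon^2|U|\bigr).
\end{equation}
Comparing \eqref{eq:lost} with \eqref{eq:described} and dividing by
$\varepsilon w$ proves the lemma.
\end{proof}

\subsection{Construction of a Set with Small Capacity}

Now let the queries be the root-to-node paths of~$T$, let $y$ be uniform, and
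let $t$ be the worst-case cost. The longest path has $2^{Dw}$ possible answers,
while $t$ transfers have at most $2^{tBw}$ outcomes. Thus $t\ge D/B$.

Every query that contains a descendant $u'$ of $u$ also contains~$u$, so
$M_u\subseteq M_{u'}$. Hence $\mu(u)=\E|M_u|$ lies in $[0,t]$ and never
decreases along a downward path.

Let $z$ be a leaf of $T_{12t}$. We descend from $z_{12t}=z$ through nodes
$z_{12t-1},\dots,z_0$, where $z_i$ is a leaf of~$T_i$. Given $z_i$ with
$i\ge1$, use $(*)$ to choose a set $P_i$ of exactly $B$ descendants of $z_i$ in
$T_{i-1}\setminus T_i$.
\begin{itemize}
\item If some $u\in P_i$ has $\mu(u)\ge\mu(z_i)+\frac14$, call step $i$
  \emph{costly}, and let $z_{i-1}$ be a leaf of $T_{i-1}$ in the subtree
  of~$u$.
\item Otherwise call step $i$ \emph{cheap}, and let $z_{i-1}$ be any leaf of
  $T_{i-1}$ below~$z_i$.
\end{itemize}
At most $4t$ steps are costly, so at least $8t$ are cheap. Let $U^z$ be the
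union of the sets $P_i$ over exactly $8t$ cheap steps. These sets are disjoint,
so $|U^z|=8tB$. The construction depends on $\mu$ but not on the outcome~$y$.

The set $M_{z_0}$ has at most $t$ blocks and contains every $M_{z_i}$. Bound
the contribution of each of its blocks by~$B$, and that of every other block
$c$ by $|U^z_c|$. This gives
\[
  \capa_y(U^z)\le tB+\sum_{u\in U^z}|M_u\setminus M_{z_0}| .
\]
For $u\in P_i$ with $i$ cheap, we have
$\E|M_u\setminus M_{z_0}|\le\E|M_u\setminus M_{z_i}|=\mu(u)-\mu(z_i)<\frac14$.
Therefore $\E\,\capa_y(U^z)\le 3tB$.

Let $U$ be the union of the disjoint sets $U^z$ over all leaves $z$ of
$T_{12t}$. Capacity is subadditive, so Lemma~\ref{lem:capacity} with $\Delta=0$
yields
\[
  3tB\lambda_{12t}\;\ge\;\E\,\capa_y(U)\;\ge\;4tB\lambda_{12t}-4t^2R .
\]
Thus $B\lambda_{12t}\le4tR$. Further peeling removes the factor $4t$: because
$2t\ge2D/B$, Lemma~\ref{lem:peel} gives
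$B\lambda_{14t}\le4^{-t}\cdot4tR\le R$. We never used that every item is a node
of~$T$, so we have proved the following.

\begin{theorem}\label{thm:lower}
For every tree $T$ and all $B$, $R$ and $w$, a data structure with redundancy
$R$ has worst-case cost at least
\[
  \max\left\{\frac DB,\ \frac{\tau(T,B,R)}{14}\right\}.
\]
This remains true if the data structure also stores the labels of other items
and $R$ is its total redundancy.
\end{theorem}

In particular, the layout of Theorem~\ref{thm:upper} costs at most
$33\opt(T,B,R)$.

\subsection{Worst-Case Trees}

We now maximize $D/B+\tau$ over binary trees with at most $N$ nodes and height
at most~$D$, where $D\le N$. Put
\[
  r=\left\lfloor 1+\frac RB\right\rfloor,\qquad
  D'=\max\{1,\,D-\lfloor\lg r\rfloor\},\qquad
  L=\lg\left(2+\frac N{R+B}\right).
\]
Then $(R+B)/2\le rB\le R+B$. For $j\ge1$, we have $\tau>j$ exactly when
$\lambda_j\ge r$.

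First suppose that $\lambda_j\ge r$ for some $j\ge2$. At most $r/2$ leaves of
$T_j$ have fewer than $\lfloor\lg r\rfloor$ proper ancestors, so at least $r/2$
of them have height at most~$D'$. Lemma~\ref{lem:peel} with $k=j-1$ gives
\[
  \frac r2\left(\frac{Bk}{D'}\right)^k\le\lambda_1\le\frac NB,
  \qquad\text{and so}\qquad
  k\lg\frac{Bk}{D'}\le L+2\le3L .
\]
Since $x\lg x\le3\Lambda$ implies $x=O(1+\Lambda/\lg(2+\Lambda))$, we get
$k=O(D'/B+L/\lg(2+BL/D'))$. Also, by~$(*)$, a leaf of $T_i$ has a leaf of
$T_{i-1}$ at least $\lfloor\lg(1+B)\rfloor$ levels below it. Hence
$j\lfloor\lg(1+B)\rfloor<D'$.

For the other direction, a path on $D$ nodes costs $\Omega(1+D/B)$. For the
remaining term we use the gadget of~\cite{DIL15}. Let $a$ be the least power of
two that is at least $\min\{1+B,\,2+BL/D'\}$, and let
\[
  m=\left\lfloor\frac{\min\{L,D'\}}{8\lg a}\right\rfloor .
\]
Both $D'/\lg(1+B)\le 2D'/\lg a$ and $L/\lg(2+BL/D')\le2L/\lg a$ hold. It is
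therefore enough to build a tree with $\tau>m$, assuming $m\ge1$ and hence
$L,D'\ge8$.

A \emph{gadget} is a complete binary tree with $a$ leaves, each extended by a
path of $\lceil B/a\rceil$ further nodes. It has more than $B$ and at most
$3a+B\le13B$ nodes. Let $G_0$ be a single node. Let $G_i$ be a gadget whose $a$
bottom nodes are the roots of copies of $G_{i-1}$. By induction, the root of
$G_i$ survives $i$ rounds, because its whole gadget survives $i-1$ rounds.

Take a balanced binary tree with $r$ leaves, and make each leaf the root of a
copy of~$G_m$. The resulting tree has $\lambda_m\ge r$. Its number of nodes is
at most
\[
  14rBa^m\le14(R+B)2^{L/8}\le(R+B)(2^L-2)=N .
\]
We have $m(\lg a+1)\le D'/4$. We also have $mB/a\le D'/8$, because $a\ge B$ or
$a\ge BL/D'$. So the height is at most $\lfloor\lg r\rfloor+2+3D'/8\le D$.
Combining both directions with Theorems~\ref{thm:upper} and~\ref{thm:lower}
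gives the trade-off.

\begin{theorem}\label{thm:worst}
For all $B$, $R$ and $1\le D\le N$, the maximum of $\opt(T,B,R)$ over binary
trees with at most $N$ nodes and height at most $D$ is
\[
  \Theta\left(1+\frac DB+\min\left\{\frac{D'}{\lg(1+B)},\
    \frac{L}{\lg\left(2+\frac{BL}{D'}\right)}\right\}\right).
\]
The same bound holds for layouts with $R$ copies.
\end{theorem}

Let $D\ge2\lg N$. If $R\le N$, then $D'=\Theta(D)$ and $L=O(D)$, so the second
term of the minimum is the smaller one up to a constant factor. If $R>N$, then
$L=O(1)$. In both cases we obtain the formula in the abstract.

\section{Alternate Models}

Our queries know their target, as in the question of~\cite{DIL15}. This only
strengthens the lower bound. The layout of Theorem~\ref{thm:upper} can also be
traversed upward with no knowledge of the tree, if each entry keeps one pointer
to an entry of its parent. A downward search that does not yet know its target
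needs an index, such as the String B-tree~\cite{FG99}, and we do not account
for that index. The rest of this section varies the objective, the knowledge
of~$B$, and the queries.

\subsection{Path-by-Path Costs}

One may care about some paths more than others. Call a set of nodes
\emph{$t$-feasible} if some data structure for all $N$ labels, with
redundancy~$R$, answers the queries for these nodes with at most $t$ transfers
each. Suppose that each node has a budget $b(v)\ge1$, and that
$\{v:b(v)\le t\}$ is $t$-feasible for every integer~$t$.

For $i\ge0$, let $S_i$ be the tree formed by the nodes with $b(v)\le2^i$ and
their ancestors, and let $S_{-1}$ be empty. By Theorem~\ref{thm:lower}, $S_i$
has height at most $2^iB$ and $\tau(S_i,B,R)\le14\cdot2^i$.
Lemma~\ref{lem:peel} with $k=2^{i+1}$ then gives
$\tau(S_i,B,R/2^{i+1})\le16\cdot2^i$. By Theorem~\ref{thm:upper}, $S_i$ has a
layout with at most $R/2^{i+1}$ copies and cost $O(2^i)$.

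Delete the entries of $S_{i-1}$ from this layout, and concatenate the results
over all~$i$. The surviving entries of each old block remain contiguous, so
they meet at most two new blocks. There are at most $R$ copies in total. The
part of any path that lies in $S_i\setminus S_{i-1}$ costs $O(2^i)$, and the
path to $v$ has such parts only for $2^i<2b(v)$.

\begin{theorem}\label{thm:paths}
If $\{v:b(v)\le t\}$ is $t$-feasible for every~$t$, then there is a layout with
at most $R$ copies in which the query for each node $v$ costs $O(b(v))$.
\end{theorem}

Taking $b(v)$ to be the worst-case cost of the query for $v$ in a given data
structure shows that layouts match it on every path, and hence under every
query distribution. Taking $b(v)$ to be the optimal cost for all nodes no
deeper than $v$ gives one layout that is optimal for every depth.

\subsection{Unknown Block Size}

We use the following result of Alstrup et al.~\cite{ABD02}. Every tree has an
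ordering of its nodes such that, for every~$B$, the worst-case cost of a
root-to-leaf path is within a constant factor of the best possible without
copies for that~$B$.

For each power of two~$B$, peel $T$ with block size $B$ for
$j_B=\tau(T,B,R)+\lceil2D/B\rceil+2$ rounds. Let $F$ be the union of the
remaining trees. By Lemma~\ref{lem:peel}, the tree for $B$ has at most
$(R/4B)\,4^{-D/B}$ leaves. For each leaf of~$F$, write its entire root path
contiguously. With $x$ ranging over the ratios $D/B$, this takes at most
\[
  \frac R4\sum_x x\,4^{-x}
  \le\frac R4\left(\sum_{x\le1}x+\sum_{x>1}\frac1{2x}\right)\le R
\]
entries. Then write each component of $T\setminus F$ in the order
of~\cite{ABD02}.

A query spends at most $D/B+2$ transfers in~$F$. If $B$ is a power of two, each
component is deleted within $j_B$ rounds, so it costs $O(j_B)$. The total is
$O(\opt(T,B,R))$ by Theorem~\ref{thm:lower}. Rounding any other $B$ down to a
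power of two changes all costs by at most a constant factor.

\begin{theorem}\label{thm:oblivious}
For every $T$ and $R$, a single layout with at most $R$ copies has worst-case
cost $O(\opt(T,B,R))$ for all $B$ simultaneously.
\end{theorem}

A simpler layout, also independent of~$B$, already improves on the
$O(1+d/(\varepsilon B))$ cost of front coding~\cite{BFK06} for a path of $d$
nodes. Let $0<\varepsilon\le1$, and let $d(v)$ be the number of nodes on the
path to~$v$. Let $F$ consist of the nodes $v$ whose subtree has at least
$d(v)/\varepsilon$ nodes. The leaves of $F$ have disjoint subtrees, so their
root paths take at most $\varepsilon N$ entries in total. Write these paths,
and then write each remaining subtree in preorder with the largest child first.

A remaining subtree with root $u$ has fewer than $d(u)/\varepsilon$ nodes. A
path inside it is contiguous except where it moves to a child other than the
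largest, which at least halves the subtree size. After
$\lceil\lg(1/\varepsilon)\rceil$ such moves, the rest of the path lies in a
contiguous subtree with fewer than $d(u)\le d$ nodes. The cost is therefore
\[
  O\left(1+\frac dB+\lg\frac1\varepsilon\right).
\]
Theorem~\ref{thm:worst}, with $B$ large and $D$ a small constant times $BL$,
shows that no encoding achieves $O(1+d/B)+o(\lg(1/\varepsilon))$.

\subsection{Arbitrary Queries}

For an arbitrary family of queries, layouts are the indexing schemes of
Hellerstein et al.~\cite{HKM02}. Lemma~\ref{lem:capacity} converts any data
structure with cost $t$ and redundancy $R$ into such a scheme, apart from a few
items. Items that belong to no query can be placed anywhere, so we ignore them.

We first place the items in rounds. Let $U$ be the set not yet placed. If
$|U|>16t^2R$, the lemma gives a labeling $y$ with $\capa_y(U)\ge|U|/4$. For
each block $c$, select $\min\{B,|U_c|\}$ items of~$U_c$. No item is selected
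more than $t$ times, so at least $|U|/(4t)$ distinct items are selected. Keep
each of them in one of the groups that selected it, and write each group
contiguously. A query meets the group of $c$ only if it reads $c$ under~$y$, so
it meets at most $t$ groups from this round. After $O(t\lg N)$ rounds, at most
$16t^2R$ items remain.

If $w\ge16t^2\lg(2N)$, one labeling suffices. Let
$\Gamma_y(U)=\bigcup_{u\in U}M_u(y)$. We claim that some $y$ satisfies
\begin{equation}\label{eq:hall}
  |U|\le4B\,|\Gamma_y(U)|+16t^2R\qquad\text{for all }U .
\end{equation}
Otherwise, assign to each $y$ a violating set, which is nonempty. Since
$\sum_{U\ne\emptyset}(2N)^{-|U|}<1$, some $U$ is assigned to at least a
$(2N)^{-|U|}$ fraction of the labelings. Each of them has
$\capa_y(U)\le B|\Gamma_y(U)|<|U|/4-4t^2R$. But the uniform distribution on
them has $\Delta\le|U|\lg(2N)$, so Lemma~\ref{lem:capacity} gives
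$\E\,\capa_y(U)\ge|U|/4-4t^2R$, a contradiction.

By \eqref{eq:hall} and the defect form of Hall's theorem, all but $16t^2R$
items can be assigned to blocks that are necessary for them under~$y$, with at
most $4B$ items per block. A query meets at most $t$ of these groups, and each
group, written contiguously, meets at most five blocks.

\begin{theorem}\label{thm:general}
Suppose that a family of queries on $N\ge2$ items has a data structure with
redundancy $R$ and cost~$t$. After deleting at most $16t^2R$ items, it has a
layout without copies of cost $O(t^2\lg N)$. If $w\ge16t^2\lg(2N)$, the cost
can be made at most~$5t$.
\end{theorem}

In general, the deleted items cannot be restored by a comparable number of
copies. Our example uses the two-query decoding of the Hadamard code. Let
$k\ge4$, $S=2^{4k}$ and $B=S^4$. The items are the $N=kB$ pairs $(f,i)$, where
$f$ is a polynomial of degree at most~$3$ over $\mathrm{GF}(S)$ and
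$1\le i\le k$. Let $\bar f(\alpha)\in\{0,1\}^k$ be the first $k$ bits of
$f(\alpha)$, and let $e_i$ be the $i$th unit vector. Each pair of distinct
field elements $\{\alpha,\beta\}$ defines the query
\[
  \{(f,i):\bar f(\alpha)\oplus\bar f(\beta)=e_i\}.
\]
Store all labels once, and add one block for each~$\alpha$. For each $f$, this
block holds the exclusive-or of the labels of those $(f,i)$ with
$\bar f(\alpha)_i=1$. The blocks of $\alpha$ and $\beta$ then answer their
query.

The values of a random $f$ at any four points are independent and uniform. So
with $p=2^{-k}$, each query has $pN$ items, and any two queries share $p^2N$
items. Hence the vectors $\mathbf 1_q-p\mathbf 1$, one for each query~$q$, are
orthogonal and have squared norm at most $pN$.

In a layout of cost at most $k/2$, each query $q$ has a block that contains at
least $2pN/k=2pB$ of its items. The indicator vector of that block has squared
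norm at most~$B$, and its inner product with $\mathbf 1_q-p\mathbf 1$ is at
least~$pB$. By Bessel's inequality, one block plays this role for at most
$B\cdot pN/(pB)^2=k2^k$ queries. The layout therefore has at least
$\binom S2/(k2^k)\ge S^{3/2}$ blocks.

\begin{theorem}\label{thm:separation}
For infinitely many~$B$, some family of queries has a data structure with at
most $2B^{1/4}$ blocks and cost~$2$, while every layout with fewer than
$B^{3/8}$ blocks has cost more than $\frac1{32}\lg B$.
\end{theorem}

Thus the optimality of copying at every redundancy depends on the structure of
root-to-node paths. It remains open which other natural query families share
this property, and whether Theorem~\ref{thm:general} holds with cost $O(t)$ for
short labels.

\end{document}
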